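\documentclass[12pt]{amsart}
\usepackage{amssymb, mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dd}{\mathbb{D}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\cl}{\mathscr{L}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dtext}{\,\mathrm{d}}
\newcommand{\bcr}{\beta_{\mathrm{cr}}}
\newcommand{\bydef}{\stackrel{\mathrm{def}}{=\!\!=}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Cusps in $\mathscr L^{p}$-quasidisks by length and area}
\author{Claude}
\date{Autonomous unpublished manuscript}
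\subjclass[2020]{Primary 30C62; Secondary 30C65}
\keywords{Cusp, integrable distortion, quasidisk, length--area method}

\begin{abstract}
Iwaniec, Onninen and Zhu found the exact integrability of the distortion, inside and outside a cusp domain, with which a homeomorphism of the plane can take that domain onto a disk. We give a short elementary proof of their theorem for the full range of exponents. Necessity comes from integrating along horizontal and vertical segments at a single scale.
\end{abstract}

\maketitle

\section{Introduction and Overview}

Every Jordan domain is carried onto the unit disk $\dd$ by some homeomorphism of the plane. The geometry of the boundary enters when one asks how close to conformal this homeomorphism can be. For a domain with a power cusp the sharp answer was given by Iwaniec, Onninen and Zhu~\cite{IOZ}. The purpose of this note is to prove their theorem by simpler means. We begin with the terms in which it is stated.

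\subsection{Mappings of finite distortion}
We write $\abs{Df}$ for the operator norm of the differential of $f$ and $J_f$ for the Jacobian determinant.

\begin{definition}
A homeomorphism $f\colon\C\to\C$ has \emph{finite distortion} if $f\in\W^{1,1}_{\loc}(\C,\C)$ and
\begin{equation}\label{eq:dist}
\abs{Df}^2\le K J_f\quad\text{almost everywhere}
\end{equation}
for some measurable $K\colon\C\to[1,\infty)$. The least such $K$ is denoted by $K_f$.
\end{definition}

\subsection{Quasidisks and cusps}
A domain is an \emph{$\cl^p$-quasidisk} if it is mapped onto $\dd$ by such a homeomorphism with $K_f\in\cl^p_{\loc}(\C)$. Bounded distortion gives the classical quasidisks, in which cusps are ruled out by the three point condition of Ahlfors~\cite{Ah}.

Fix $\beta>1$. The model domain with an inward cusp is a disk from which a spike has been removed. Namely, $\dd^\prec_\beta\bydef\Delta\setminus\Sp$, where
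\[
\Delta\bydef\bigl\{z\colon \abs{z-(1-\beta)}^2<\beta^2+1\bigr\},\qquad
\Sp\bydef\bigl\{x+iy\colon x\ge0,\ \abs y\le x^\beta\bigr\}.
\]
The disk $\Delta$ contains $\dd$, and the two sides of $\Sp$ leave $\Delta$ at the points $1\pm i$. Throughout, $\X=\dd^\prec_\beta$, $\B_r=\{z\colon\abs z<r\}$ and $1/\infty=0$.

\subsection{The main result}
The following is \cite[Theorem 1.11]{IOZ}, with its three formulas for the critical power written as one.

\begin{theorem}[Iwaniec--Onninen--Zhu]\label{thm:main}
Let $\beta>1$, $1\le q\le\infty$ and $1<p\le\infty$. A homeomorphism $f\colon\C\to\C$ of finite distortion such that $f(\X)=\dd$,
\begin{equation}\label{eq:int}
K_f\in\cl^q(\X)\quad\text{and}\quad K_f\in\cl^p(\B_R\setminus\overline\X)\ \text{ for every }R>2,
\end{equation}
exists if and only if
\[
\beta<\bcr\bydef\frac{1+2/q+1/p}{1-1/p}\,.
\]
\end{theorem}

For finite exponents $\bcr=(pq+2p+q)/(pq-q)$. We shall use the condition $\beta<\bcr$ in the equivalent form
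\begin{equation}\label{eq:kappa}
\beta-1<\kappa,\qquad\text{where}\quad\kappa\bydef\frac2q+\frac{\beta+1}{p}\,.
\end{equation}

We know of two earlier proofs of necessity. Both rest on the reflection in $\partial\X$ obtained by conjugating the circle inversion with $f$, and therefore on the Sobolev regularity of $f^{-1}$. In~\cite{IOZ} an integral estimate for this reflection is combined with the isoperimetric inequality and a dichotomy along a subsequence of dyadic scales. (Luo and Ntalampekos~\cite{LN} argue similarly for the cusps of parabolic basins.) Zhu~\cite{Zhu} simplified the deduction by showing that the reflection induces a Sobolev extension operator and then quoting the sharp extension theorem of Maz'ya and Poborchi for cusps. Both arguments are written for $q>1$.

The proof below needs no inverse mapping, reflection, extension theorem or selection of scales, and it includes $q=1$. It uses only absolute continuity on lines and the change of variables inequality. From these we obtain Theorem~\ref{thm:product}, which involves neither $p$ nor $q$ and says the following.
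\begin{quote}
\emph{Near the tip, the product of the mean distortions on the two sides of $\partial\X$ is at least a constant times the ratio of length to width of the cusp.}
\end{quote}
At scale $r$ this ratio is of order $r^{1-\beta}$, and H\"older's inequality gives~\eqref{eq:kappa}. For the converse we split $r^{1-\beta}$ between the two sides according to the two terms of $\kappa$.

The length--area method is classical, and the comparison of curve families on the two sides of a Jordan curve goes back to Ahlfors~\cite{Ah}. Related modulus and capacity estimates, for mappings that create a cusp from the disk, appear in \cite{GKT, HHPS, KT, Xu}. What we add is the use of one logarithmic weight for two families at the same scale, so that the unknown boundary values of $f$ cancel. The mapping in the existence part is essentially that of \cite[Section 5.2]{IOZ}. There our contribution is a single choice of parameters for all $p$ and $q$, a shorter computation, and an explicit passage to the round disk.

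\section{Preliminaries}

We need two textbook facts. The first describes Sobolev mappings by their behavior on lines, see \cite[Theorem 2.1.4]{Zi}.

\begin{lemma}\label{lem:acl}
A continuous mapping $f\colon\C\to\C$ belongs to $\W^{1,1}_{\loc}(\C,\C)$ if and only if it is locally absolutely continuous on almost every horizontal and almost every vertical line and its partial derivatives are locally integrable. These are then its weak derivatives.
\end{lemma}

The second is the change of variables inequality, see \cite[Theorem A.35]{HK}.

\begin{lemma}\label{lem:area}
Let $\Omega\subset\C$ be open, and let $f\in\W^{1,1}_{\loc}(\Omega,\C)$ be continuous and injective. Then $\int_\Omega\eta(f)\,\abs{J_f}\le\int_{f(\Omega)}\eta$ for every Borel function $\eta\ge0$.
\end{lemma}

Integrals written without a differential are taken with respect to area. For $0<r\le1$ we denote the parts of $\B_r$ on the two sides of $\partial\X$ by
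\[
\X_r\bydef\B_r\cap\X,\qquad \U_r\bydef\B_r\setminus\overline\X .
\]
The first contains the left half of $\B_r$, and the second lies in $\{0<x<r,\ \abs y<x^\beta\}$. Hence their areas satisfy
\begin{equation}\label{eq:areas}
r^2\le\abs{\X_r}\le\pi r^2,\qquad\abs{\U_r}\le r^{\beta+1}.
\end{equation}

\section{Length and Area}

\begin{theorem}\label{thm:product}
There is an absolute constant $c>0$ with the following property. If $f\colon\C\to\C$ is a homeomorphism of finite distortion and $f(\X)=\dd$, then for all sufficiently small $r>0$
\begin{equation}\label{eq:product}
\int_{\X_r}K_f\,\cdot\int_{\U_r}K_f\ \ge\ c\,r^4 .
\end{equation}
\end{theorem}

\begin{proof}
Replace $f$ by $f-f(0)$, so that $f(0)=0$ and $f(\partial\X)$ is a circle through the origin. Write $z_t=t+it^\beta$. Let $r\le1$ be so small that the arc of $\partial\X$ running from $\overline{z_r}$ through $0$ to $z_r$ is mapped into a half of this circle. Being continuous and injective, $f$ keeps the points of the arc in order, and within a half circle a longer arc has a longer chord. Therefore, for $0\le t\le r$,
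\begin{equation}\label{eq:order}
d(t)\bydef\abs{f(z_t)}\ \text{ is strictly increasing},\qquad \abs{f(z_t)-f(\overline{z_t})}\ge d(t).
\end{equation}
Put $\epsilon=r/5$ and
\[
m\bydef\log\frac{d(2\epsilon)}{d(\epsilon)}>0,\qquad
\rho(w)\bydef\begin{cases}1/\abs w&\text{if }\ \frac12d(\epsilon)<\abs w<2d(2\epsilon),\\ 0&\text{otherwise.}\end{cases}
\]
Then $\int_\C\rho^2=2\pi(m+\log4)\le2\pi(m+2)$. By \eqref{eq:dist}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:area}, every measurable set $\V$ satisfies
\begin{equation}\label{eq:LA}
\Bigl(\int_\V\rho(f)\abs{Df}\Bigr)^2\le\int_\V\rho(f)^2J_f\,\cdot\int_\V K_f\le2\pi(m+2)\int_\V K_f .
\end{equation}
By Lemma~\ref{lem:acl}, on almost every horizontal or vertical line the integral of $\rho(f)\abs{Df}$ over a segment is at least the \emph{$\rho$-length} $\int\rho\,\abs{\mathrm dw}$ of the image of that segment. We apply this to two families of paths.

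\smallskip
\emph{Across the cusp.} For $\epsilon<t<2\epsilon$, the open vertical segment from $z_t$ to $\overline{z_t}$ lies in $\U_r$. By~\eqref{eq:order}, its image starts at the center of the disk $\{\abs{w-f(z_t)}<\frac12d(t)\}$ and leaves this disk. In the disk we have $\frac12d(t)<\abs w<\frac32d(t)$, so $\rho\ge2/(3d(t))$ there. Thus the image has $\rho$-length at least $1/3$. Integrating in $t$ gives $\int_{\U_r}\rho(f)\abs{Df}\ge\epsilon/3$, and by~\eqref{eq:LA}
\begin{equation}\label{eq:across}
\frac{\epsilon^2}{m+2}\le18\pi\int_{\U_r}K_f .
\end{equation}

\smallskip
\emph{Along the cusp.} For $0<s<\epsilon$, let $\Gamma_s$ be the path that goes up from $z_{\epsilon-s}$ to the height $3\epsilon+s$, then to the right until $x=2\epsilon+s$, and then down to $z_{2\epsilon+s}$. Apart from its endpoints, $\Gamma_s$ lies in
\[
\{x+iy\colon 0<x<3\epsilon,\ x^\beta<y<4\epsilon\}\subset\X_r .
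\]
By~\eqref{eq:order}, its image crosses the annulus $\{d(\epsilon)\le\abs w\le d(2\epsilon)\}$, and so has $\rho$-length at least $m$. The paths $\Gamma_s$ are disjoint, and as $s$ varies each of the three sides moves perpendicularly to itself with unit speed. Fubini's theorem thus gives $\int_{\X_r}\rho(f)\abs{Df}\ge\epsilon m$. Using~\eqref{eq:LA} and $4\epsilon^2\le\abs{\X_r}\le\int_{\X_r}K_f$, we obtain
\begin{equation}\label{eq:along}
\epsilon^2(m+2)\le\frac{\epsilon^2m^2}{m+2}+4\epsilon^2\le(2\pi+1)\int_{\X_r}K_f .
\end{equation}

Multiplying \eqref{eq:across} by \eqref{eq:along} eliminates $m$ and proves~\eqref{eq:product}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\subsection{The nonexistence part}
Let $f$ be as in Theorem~\ref{thm:main}. Theorem~\ref{thm:product}, H\"older's inequality and~\eqref{eq:areas} give, for small $r$,
\[
\begin{split}
c&\le r^{-4}\,\abs{\X_r}^{1-\frac1q}\,\abs{\U_r}^{1-\frac1p}\,\|K_f\|_{\cl^q(\X_r)}\|K_f\|_{\cl^p(\U_r)}\\
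&\le\pi\,r^{\beta-1-\kappa}\,\|K_f\|_{\cl^q(\X_r)}\|K_f\|_{\cl^p(\U_r)} .
\end{split}
\]
Both norms stay bounded as $r\to0$, which excludes $\beta-1>\kappa$. If $\beta-1=\kappa$, then $\kappa>0$, so one of the exponents is finite. The corresponding norm tends to $0$, which is again impossible. Hence~\eqref{eq:kappa} holds.

\subsection{The existence part}
Assume~\eqref{eq:kappa}, so that $\tau\bydef(\beta-1)/\kappa$ lies in $(0,1)$, and set
\begin{equation}\label{eq:split}
\gamma\bydef\frac{2\tau}{q},\qquad\delta\bydef\frac{(\beta+1)\tau}{p};\qquad\text{thus}\quad\gamma+\delta=\beta-1 .
\end{equation}
We first open the cusp to a corner, with distortion at most $C\abs z^{-\gamma}$ in $\X_1$ and $C\abs z^{-\delta}$ in $\U_1$. Then we round off the resulting domain. The constants $C$, and those implied in the two-sided estimates $\approx$, depend only on $\beta$, $p$ and $q$.

\subsubsection{Opening the cusp}
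In polar coordinates, $\Sp$ is given by $\abs\theta\le\alpha(r)$, where $\alpha=\alpha(r)\in(0,\pi/2)$ solves
\[
\frac{\sin\alpha}{\cos^\beta\alpha}=r^{\beta-1}.
\]
The left side is smooth on $[0,\pi/2)$, vanishes at $0$ and has positive derivative. Hence $\alpha(r)$ is smooth and increasing, and
\begin{equation}\label{eq:alpha}
\alpha(r)\approx r\alpha'(r)\approx r^{\beta-1}\qquad\text{for }0<r\le1 .
\end{equation}
Let $a\bydef\alpha(1)$, and note that $a<\alpha(\sqrt2)=\pi/4$. For $0<r\le1$ and $\abs\theta\le\pi$ define
\[
F(re^{i\theta})\bydef\exp\Bigl(-\int_r^1\frac{\mathrm ds}{s^{1+\gamma}}+i\phi(r,\theta)\Bigr),
\]
where $\phi$ is odd in $\theta$ and
\[
\phi(r,\theta)\bydef\begin{cases}
\dfrac{a\,\theta}{\alpha(r)}&\text{if }\ 0\le\theta\le\alpha(r),\\[3mm]
\pi-\dfrac{(\pi-a)(\pi-\theta)}{\pi-\alpha(r)}&\text{if }\ \alpha(r)\le\theta\le\pi .
\end{cases}
\]
Put $F(0)=0$, and $F(z)=z$ for $\abs z\ge1$. Each circle about the origin is mapped homeomorphically onto such a circle, whose radius increases continuously from $0$ to $\infty$ with $r$. Thus $F$ is a homeomorphism of $\C$. Away from the origin it is piecewise smooth and locally Lipschitz.

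By~\eqref{eq:alpha}, we have $\phi_\theta\approx1$ in $\X_1$ and $\phi_\theta\approx r^{1-\beta}$ in $\U_1$, while $\abs{r\phi_r}\le C$ in both sets. In the conformal coordinates $\log z$ and $\log F$, the differential of $F$ is
\[
\begin{pmatrix}r^{-\gamma}&0\\ r\phi_r&\phi_\theta\end{pmatrix}.
\]
Since $r^{-\gamma}\ge1$, it follows from~\eqref{eq:split} that
\begin{equation}\label{eq:KF}
K_F\le C\,\frac{r^{-2\gamma}+\phi_\theta^2}{r^{-\gamma}\phi_\theta}
=C\Bigl(\frac1{r^\gamma\phi_\theta}+r^\gamma\phi_\theta\Bigr)
\le\begin{cases}Cr^{-\gamma}&\text{in }\X_1,\\ Cr^{-\delta}&\text{in }\U_1.\end{cases}
\end{equation}

\subsubsection{Passing to the disk}
We have $F(\Delta)=\Delta$. Since $\alpha$ is increasing, $F(\Sp)$ is the union of $\Sp$ and the sector $\abs\theta\le a$. Therefore $\Y\bydef F(\X)$ is bounded by the arc of $\partial\Delta$ to the left of $1\pm i$ and by the two graphs
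\[
y=\pm\psi(x),\qquad\psi(x)\bydef\max\{x\tan a,\ x^\beta\},\qquad 0\le x\le1 .
\]
Except at the corner of $\psi$, we have $x\psi'\ge\psi$ and $\psi'\ge\tan a$, whence
\[
\frac{\mathrm d}{\mathrm dx}\,\frac{\psi(x)}{x+\beta-1}\ge\frac{(\beta-1)\tan a}{\beta^2}>0 .
\]
The quotient on the left is the tangent of the polar angle $\omega$ about the center $1-\beta$ of $\Delta$. So along each graph $\omega$ is strictly monotone and $x$ is a Lipschitz function of $\omega$. Consequently
\[
\Y=\{1-\beta+se^{i\omega}\colon0\le s<\ell(\omega)\}
\]
for a positive $2\pi$-periodic Lipschitz function $\ell$. The radial stretching
\[
\Phi(1-\beta+se^{i\omega})\bydef\frac{se^{i\omega}}{\ell(\omega)}
\]
is a sense-preserving bi-Lipschitz homeomorphism of $\C$ which takes $\Y$ onto $\dd$. Set $f\bydef\Phi\circ F$. Then $f(\X)=\dd$, and almost everywhere $J_f>0$ and $K_f\le CK_F$.

\subsubsection{Proof of \eqref{eq:int} and of $f\in\W^{1,1}_{\loc}$}
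Outside $\dd$ the distortion $K_f$ is bounded. If $q=\infty$, then $\gamma=0$ and $K_f$ is bounded in $\X_1$. If $p=\infty$, then $\delta=0$ and $K_f$ is bounded in $\U_1$. For finite $q$, respectively finite $p$, we use \eqref{eq:split}--\eqref{eq:KF} and $\tau<1$ to get
\[
\begin{split}
\int_{\X_1}K_f^q&\le C\int_0^1r^{-2\tau}\,r\dtext r<\infty,\\
\int_{\U_1}K_f^p&\le C\int_0^1r^{-(\beta+1)\tau}\,\alpha(r)\,r\dtext r\le C\int_0^1r^{(\beta+1)(1-\tau)-1}\dtext r<\infty .
\end{split}
\]
This proves~\eqref{eq:int}, and in particular $K_f\in\cl^1(\dd)$.

Finally, $f$ is locally Lipschitz in $\C\setminus\{0\}$. Lemma~\ref{lem:area}, applied in $\dd\setminus\{0\}$, gives $J_f\in\cl^1(\dd)$. Since $2\abs{Df}\le K_f+J_f$, the differential is locally integrable in $\C$. As $f$ is locally absolutely continuous on every line that misses the origin, Lemma~\ref{lem:acl} yields $f\in\W^{1,1}_{\loc}(\C,\C)$. The proof of Theorem~\ref{thm:main} is complete. \qed

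\end{document}
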